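# Cayley graphs with eigenvalues in ℤ√Δ: beyond normal connection sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godsil and Zhang characterized the oriented and signed Cayley graphs with all eigenvalues in $\mathbb Z\sqrt\Delta$, assuming that the group is abelian or the connection set is normal. We remove this assumption. Our criterion is a finite system of congruences for word counts, with moduli bounded in terms of the valency alone, and it reduces to theirs in the normal case. We show that their original criterion fails on every non-abelian group $G$, and that every $\Delta$ occurs on all large powers of $G$. We also determine which pairs consisting of $\Delta$ and the size of a perfect state transfer class occur in oriented Cayley graphs. A class of size six occurs on 216 vertices, but never in a normal Cayley graph.

## 1. Introduction

Groups are finite, and $\Delta$ is a square-free integer, possibly $1$. For $a=\sum_g a(g)g\in\mathbb CG$, put $a^*=\sum_g\overline{a(g)}g^{-1}$. We identify $a$ with its matrix in the regular representation, so that $\operatorname{tr}a=|G|a(1)$.

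A *signed* (respectively *oriented*) *Cayley graph* is an element $a$ with coefficients in $\{0,\pm1\}$ such that $a(1)=0$ and $a^*=a$ (respectively $a^*=-a$). Its valency is the size of its support. It is *connected* if its support generates $G$, and *normal* if $a$ is central.

### Previous results

Extending Bridges and Mena [BM], Godsil and Zhang [GZ, Theorems 8.1 and 9.2] proved a theorem that can be stated as follows. A **normal** signed or oriented Cayley graph has spectrum in $\mathbb Z\sqrt\Delta$ if and only if

$$a(g^p)=\left(\tfrac{\Delta}{p}\right)a(g)\quad\text{for all }g\in G\text{ and all primes }p\nmid 2\Delta|G|. \tag{P}$$

For $a\neq0$, this forces $\sqrt\Delta\in\mathbb Q(\zeta_n)$, where $n$ is the exponent of $G$. They also treat normal graphs weighted by fourth roots of unity. Their Question 1 asks for a characterization in the non-normal case.

Poddar [Po] determines the splitting field for symmetric rational weights, again in the normal case. For non-normal graphs, there are integrality criteria for special families of groups, such as those with an abelian subgroup of index two [LHH, BL], and there are sufficient conditions [GLMR].

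The motivating application is perfect state transfer. For an oriented Cayley graph, the *transfer class* of the identity is
$$S(a)=\{g\in G:\exp(ta)=\pm g\text{ for some }t\in\mathbb R\}.$$
If $|S(a)|>1$, then the spectrum lies in $\mathbb Z\sqrt\Delta$ for a unique $\Delta<0$. We call $(\Delta,|S(a)|)$ the *type* of $a$.

Chan, Pantangi, Razafimahatratra and Sin [CPRS] showed that nontrivial classes in normal Cayley graphs have size $2,3,4$ or $6$. They excluded $6$ for solvable groups and left the non-solvable case open. Jiang, Liu and Wang [JLW] found the types for abelian groups. Song [So] constructed classes of every size in general oriented graphs, which answers Question 2 of [GZ].

### New results

Congruences below are taken in the ring of algebraic integers.

**Theorem A.** *Let $A\ne0$ be a Hermitian or skew-Hermitian matrix whose nonzero entries are roots of unity, at most $d$ in each row. Put $\rho=d/\sqrt{|\Delta|}$. For odd primes $p$, consider the congruences*
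$$A^p\equiv\left(\tfrac\Delta p\right)A\pmod p, \tag{1}$$
$$\operatorname{tr}A^{p+1}\equiv\left(\tfrac\Delta p\right)\operatorname{tr}A^2\pmod p. \tag{2}$$
*The following are equivalent.*

- *(a) All eigenvalues of $A$ lie in $\mathbb Z\sqrt\Delta$.*
- *(b) Congruence (1) holds for every odd prime $p>2\rho$.*
- *(c) $\rho\ge1$, and (1) holds for every prime $p$ with $2\rho<p\le16900\,d^3$.*
- *(d) Congruence (2) holds on a set of primes of upper density greater than $1/2$.*

For an arbitrary signed or oriented Cayley graph of valency $d$, let
$$w_k(g)=\sum_{s_1\cdots s_k=g}a(s_1)\cdots a(s_k)$$
be the signed number of words of length $k$ in the connection set with product $g$. Then (1) reads
$$w_p(g)\equiv\left(\tfrac\Delta p\right)a(g)\pmod p\quad\text{for all }g\in G.$$
For $p\nmid|G|$, (2) is the single congruence $w_{p+1}(1)\equiv\pm\left(\frac\Delta p\right)d$, where $a^*=\pm a$.

Corollary 2 below recovers (P) from Theorem A. It also extends (P) to a class of non-normal graphs and to roots of unity of every order.

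Theorem A is an arithmetic criterion and does not list the connection sets. The next theorem shows that such a list would have to encode the answer for all signed and oriented graphs.

**Theorem B.** *Let $G$ be any non-abelian group.*

*(i) For some signed or oriented Cayley graph on $G$ and some $\Delta$, condition (P) is not equivalent to the spectrum lying in $\mathbb Z\sqrt\Delta$.*

*(ii) There is a constant $\gamma=\gamma(G)$ with the following property. Let $Y$ be a signed or oriented graph with $n$ vertices and at least one edge, and let $m\ge\gamma\log n$. Then there are a positive integer $C$ and a connected Cayley graph $a$ on $G^m$, of the same kind as $Y$, such that*
$$\{\pm\lambda:0\ne\lambda\in\operatorname{spec}a\}=\{\pm C\theta:0\ne\theta\in\operatorname{spec}Y\}.$$

By (i), the criterion (P) is valid for all connection sets exactly when the group is abelian.

In (ii), $a$ has spectrum in $\mathbb Z\sqrt\Delta$ if and only if $Y$ does. Take $Y$ to be a star with $|\Delta|$ edges, oriented if $\Delta<0$. It follows that **every** $\Delta$ with $|\Delta|+1\le e^{m/\gamma}$ occurs for a connected Cayley graph on $G^m$. For normal graphs on these groups, $\Delta$ is confined to a finite list independent of $m$.

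**Theorem C.**

*(i) The types of oriented normal Cayley graphs, over all finite groups, are exactly*
$$(-1,2),\quad(-2,2),\quad(-1,4),\quad(-3,3).$$

*(ii) The types of arbitrary oriented Cayley graphs are exactly*
$$(\Delta,2)\ \text{for every }\Delta<0,\qquad(-1,4),\quad(-3,3),\quad(-3,6).$$
*Type $(-3,6)$ occurs for a connected Cayley graph on $Q_8\times C_3^3$.*

We repeatedly use the fact that an algebraic integer in $\mathbb Q\sqrt\Delta$ lies in $\mathbb Z\sqrt\Delta$, because $\Delta$ is square-free.

## 2. Proof of Theorem A

Let $\theta_1,\dots,\theta_N$ be the eigenvalues of $A$, with multiplicity. They are algebraic integers. Let $L\subset\mathbb C$ be a Galois number field containing them, the entries of $A$, and $\sqrt\Delta$.

Every $\sigma\in\operatorname{Gal}(L/\mathbb Q)$ commutes with complex conjugation on roots of unity. Thus $\sigma(A)$ satisfies the same hypotheses as $A$. It follows that $|\sigma\theta_i|\le d$. Moreover, the numbers $\sigma\theta_i$ are all real in the Hermitian case and all purely imaginary in the skew-Hermitian case.

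### 2.1. (a) implies (b) and (c)

For an odd prime $p$, Euler's criterion gives the polynomial congruence
$$X^p-\left(\tfrac\Delta p\right)X\equiv X\prod_{k=1}^{(p-1)/2}(X^2-k^2\Delta)\pmod p.$$
Under (a), each eigenvalue is $k\sqrt\Delta$ with $k\in\mathbb Z$ and $|k|\le\rho$. If $p>2\rho$, the right side therefore annihilates the diagonalizable matrix $A$. This proves (1). Since $A\ne0$, some eigenvalue is nonzero, so $\rho\ge1$.

### 2.2. (b) implies (d), and (d) implies (a)

Multiplying (1) by $A$ and taking traces gives (2). Hence (b) implies (d).

Let $E$ be the Galois closure of $\mathbb Q(\theta_1/\sqrt\Delta,\dots,\theta_N/\sqrt\Delta)$.

**Proposition 1.** *For all but finitely many primes $p$, each of (1) and (2) is equivalent to $p$ splitting completely in $E$.*

*Proof.* For $\sigma\in\operatorname{Gal}(L/\mathbb Q)$, put $\chi(\sigma)=\sigma(\sqrt\Delta)/\sqrt\Delta$. Up to sign, $\operatorname{tr}A^2$ counts the nonzero entries of $A$, so it is rational. Therefore
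$$Q(\sigma):=\sum_i\bigl(\sigma\theta_i-\chi(\sigma)\theta_i\bigr)^2
=2\operatorname{tr}A^2-2\chi(\sigma)\sum_i\theta_i\,\sigma\theta_i .$$
The squares are either all nonnegative or all nonpositive. So $Q(\sigma)=0$ if and only if $\sigma$ fixes every $\theta_i/\sqrt\Delta$.

Discard the primes that divide $2\Delta$ or ramify in $L$. Also discard those dividing the norm of a nonzero $Q(\sigma)$ or of a nonzero $\theta_i-\theta_j$. Let $p$ be a remaining prime, let $\mathfrak p$ be a prime of $L$ above it, and let $\sigma$ be its Frobenius element. Then $\chi(\sigma)=\left(\frac\Delta p\right)$ and $\sigma\theta_i\equiv\theta_i^p\pmod{\mathfrak p}$.

If (2) holds, then $Q(\sigma)\equiv0\pmod{\mathfrak p}$, so $Q(\sigma)=0$. This applies to every $\mathfrak p$ above $p$, so the whole Frobenius conjugacy class fixes each $\theta_i/\sqrt\Delta$. Hence it fixes $E$, and $p$ splits completely in $E$.

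Conversely, suppose that $p$ splits completely in $E$. Then $\theta_i^p\equiv\left(\frac\Delta p\right)\theta_i\pmod{\mathfrak p}$. The spectral projections
$$\prod_{\theta'\ne\theta}\frac{A-\theta'I}{\theta-\theta'}$$
are $\mathfrak p$-integral, so (1) holds modulo every $\mathfrak p$ above $p$. As $p$ is unramified, (1) holds modulo $p$. Finally, (1) implies (2). ∎

By Chebotarev's theorem, the primes that split completely in $E$ have density $1/[E:\mathbb Q]$. Thus (d) forces $E=\mathbb Q$, which gives (a).

*Remark.* Take $\Delta=1$, and let $F$ be a Galois number field. Proposition 1 and Chebotarev's theorem show that $\operatorname{spec}A\subset F$ if and only if $A^p\equiv A\pmod p$ for all but finitely many primes that split completely in $F$. This removes the normality assumption from the other half of the Godsil–Zhang theorem, on eigenvalues in $\mathbb Q(\sqrt\Delta)$.

### 2.3. (c) implies (a)

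This step is an effective form of Kronecker's theorem on polynomials that split modulo almost all primes. Other effective forms, based on Padé approximation, appear in [CC, FP]. We compare the size and the divisibility of a Vandermonde product, in the spirit of [BZ]. Small primes must be avoided: the complete graph $K_p$ is integral but violates (1) at $p$.

Assume (c), and suppose that $\alpha=\theta/\sqrt\Delta$ is irrational for some eigenvalue $\theta$. Put
$$D=\sqrt{|\Delta|},\qquad R=130\,d^2\sqrt D,\qquad T=\frac{R^2}{dD}=130^2d^3.$$
The algebraic integers $i\theta+j\sqrt\Delta$, with integers $0\le i\le R/d$ and $0\le j\le R/D$, are distinct. There are at least $T$ of them. Choose $T$ of them, say $t_1,\dots,t_T$, and set
$$V=\prod_{r<s}(t_r-t_s)\ne0.$$
Every conjugate of every factor has modulus at most $2R$. Hence
$$|N_{L/\mathbb Q}(V)|^{1/[L:\mathbb Q]}\le(2R)^{T^2/2}. \tag{3}$$

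Call a prime $p$ *good* if $2\rho<p\le T$ and $p\nmid\Delta$. Let $p$ be good, and let $\nu$ be any valuation of $L$ with $\nu(p)=1$.

By (1), the number $\bigl(\theta^p-\left(\frac\Delta p\right)\theta\bigr)/p$ is an eigenvalue of a matrix of algebraic integers, so it is an algebraic integer. Since $\nu(\sqrt\Delta)=0$, Euler's criterion gives $\nu(\alpha^p-\alpha)\ge1$. Equivalently,
$$\nu\Bigl(\prod_{k=0}^{p-1}(\alpha-k)\Bigr)\ge1.$$
At most one factor has positive valuation, so $\nu(\alpha-k)\ge1$ for some integer $k$.

Sort the chosen numbers $i\theta+j\sqrt\Delta$ according to $ik+j \bmod p$. Two numbers in the same class have a difference of valuation at least $1$. By Cauchy–Schwarz, there are at least $\frac12(T^2/p-T)$ such pairs. Therefore
$$\nu(V)\ge\frac{T^2}2\Bigl(\frac1p-\frac1T\Bigr).$$
This holds for every $\nu$ above every good prime. Comparing with (3) gives
$$\sum_{p\text{ good}}\Bigl(\frac1p-\frac1T\Bigr)\log p\le\log 2R. \tag{4}$$

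We use the classical estimates (see [RS]), valid for $x\ge2$:
$$\log x-2\le\sum_{p\le x}\frac{\log p}p\le\log x,\qquad\sum_{p\le x}\log p\le x\log4.$$
Since $1/3=1/4+1/12$, we also have
$$\sum_{p\mid\Delta,\ p\ge3}\frac{\log p}p\le\frac14\log|\Delta|+\frac1{12}\log3.$$
As $2\rho\geq 2$, the left side of (4) is therefore at least
$$\log T-2-\log4-\log2\rho-\tfrac12\log D-\tfrac1{12}\log3.$$
Now $16e^23^{1/12}<130$ and $\rho\sqrt D\,R=130d^3$. So (4) gives
$$T\le16e^23^{1/12}\rho\sqrt D\,R<130^2d^3=T,$$
a contradiction. This completes the proof of Theorem A. ∎

## 3. Recovering and extending the power-map criterion

Let $\mathcal O=\mathbb Z[\zeta_m]$. Call $a\in\mathcal OG$ *piecewise normal* if $a=a_1+\dots+a_r$, where the $a_i$ commute pairwise and each $a_i$ is central in $\mathcal OH_i$ for some subgroup $H_i\le G$.

The commutation is automatic when $H_1\le\dots\le H_r$. For example, deleting from a normal connection set its intersection with any subgroup gives a piecewise normal graph; compare [GLMR].

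**Corollary 2.** *Let $a=\pm a^*$ be piecewise normal, with every nonzero coefficient an $m$-th root of unity. Then $\operatorname{spec}a\subset\mathbb Z\sqrt\Delta$ if and only if*
$$a(g^p)=\left(\tfrac\Delta p\right)a(g)^p\quad\text{for all }g\in G\text{ and all primes }p\nmid2m\Delta|G|. \tag{5}$$

*Proof.* We may assume $a\neq0$. Let $p\nmid2m\Delta|G|$. In any ring of characteristic $p$, the $p$-th power map is additive modulo sums of commutators $xy-yx$. Hence $a_i^p$ and $\sum_ga_i(g)^pg^p$ have the same coefficient sum modulo $p$ on each conjugacy class of $H_i$.

Both elements are central in $\mathcal OH_i$, and the class sizes are prime to $p$. So the two elements are congruent modulo $p$. Since the $a_i$ commute,
$$a^p\equiv\sum_ia_i^p\equiv\sum_ga(g)^pg^p\pmod p.$$

The map $g\mapsto g^p$ is a bijection, so (1) is precisely the equation in (5) taken modulo $p$. Thus (5) implies condition (d) of Theorem A, and hence (a).

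Conversely, (a) implies this congruence for all large $p$. Its two sides range over a fixed finite set, so for large $p$ it is an equality. That equality depends only on $p$ modulo $4m|\Delta||G|$. Dirichlet's theorem now gives (5). ∎

For normal graphs, the case $m=2$ is (P), and the case $m=4$ is the setting of [GZ, Theorem 10.2].

## 4. Proof of Theorem B

We use the classification of Miller–Moreno [MM] and Rédei [Re]. A non-abelian group whose proper subgroups are all abelian is one of the following, where $\ell$ is prime and $s,t\ge1$:

- **(I)** $V\rtimes\langle x\rangle$, where $V$ is an elementary abelian $\ell$-group, $x$ has order a power of a prime $q\ne\ell$ and acts irreducibly and nontrivially, and $x^q$ is central;
- **(II)** $Q_8$;
- **(III)** $\langle x,y\mid x^{\ell^{s+1}}=y^{\ell^t}=1,\ [x,y]=x^{\ell^s}\rangle$;
- **(IV)** $\langle x,y\mid x^{\ell^s}=y^{\ell^t}=[x,y]^\ell=1,\ [x,y]\text{ central}\rangle$.

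Put $\ell^*=(-1)^{(\ell-1)/2}\ell$ for odd $\ell$, and $2^*=4$.

**Lemma 3.** *Let $H$ be an abelian subgroup of a group. Let $\lambda\neq1$ be a character of $H$ of $\ell$-power order, with kernel $K$. There is a nonzero $v\in\mathbb ZH$, with coefficients in $\{0,\pm1\}$ and $v^*=\pm v$, such that:*

- *every nonzero eigenvalue of $v$ has square $|K|^2\ell^*$;*
- *$vxv=0$ whenever $x$ normalizes $H$ but not $K$.*

*Proof.* Put $\varepsilon(\zeta_\ell^j)=\left(\frac j\ell\right)$ for odd $\ell$, and $\varepsilon(\pm1)=\pm1$ for $\ell=2$. Define
$$v=\sum_{h\in H,\ \lambda(h)^\ell=1}\varepsilon(\lambda(h))\,h.$$
Then $v\ne0$ and $v^*=\pm v$.

Since $v$ is invariant under multiplication by $K$, a character $\mu$ of $H$ vanishes on $v$ unless $\mu=\lambda^k$ for some $k$. In that case,
$$\mu(v)=|K|\sum_{\zeta^\ell=1}\varepsilon(\zeta)\zeta^k.$$
This is zero if $\ell\mid k$. Otherwise its square is $|K|^2\ell^*$, by the quadratic Gauss sum formula for odd $\ell$ and directly for $\ell=2$.

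In particular, $\mu(v)\ne0$ only if $\ker\mu=K$. Likewise, $\mu(xvx^{-1})\ne0$ only if $\ker\mu=xKx^{-1}$. Every character therefore vanishes on $v\cdot xvx^{-1}$, so $vxv=0$. ∎

### Proof of B(i)

By Dirichlet's theorem, it suffices to test (P) at large primes. Both (P) and the spectral condition are unchanged when $a$ is extended by zero from a subgroup. They are also unchanged when $a$ is pulled back from a quotient $G/N$, which multiplies the nonzero eigenvalues by $|N|$.

We may therefore assume that $G$ is one of (I)–(IV). We may further factor out $\langle x^q\rangle$ in (I), $\langle y^\ell\rangle$ in (III), and $\langle x^\ell,y^\ell\rangle$ in (IV). Three cases remain.

**Case 1: $G$ has order 8.** On $Q_8$, the element $\mathbf i-\mathbf i^{-1}+\mathbf j-\mathbf j^{-1}$ satisfies (P) with $\Delta=-1$, but has eigenvalue $2\sqrt{-2}$. On the dihedral group, two non-commuting involutions give the $8$-cycle. It satisfies (P) with $\Delta=1$, but has eigenvalue $\sqrt2$.

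**Case 2: type (I), with $x$ of order $q$.** Choose $1\ne y\in V$, and put
$$b=\sum_{k=0}^{q-1}x^k,\qquad a=b-yby^{-1}.$$
The signed Cayley graph $a$ satisfies (P) with $\Delta=1$.

In the representation induced from a character $\psi$ of $V$, the elements $b/q$ and $yby^{-1}/q$ are orthogonal projections of rank one. Unit vectors spanning their images have inner product of modulus $|\eta|/q$, where
$$\eta=\sum_{k=0}^{q-1}\psi(x^kyx^{-k}).$$
Hence $\sqrt{q^2-|\eta|^2}$ is an eigenvalue of $a$.

The $q$ conjugates of $y$ are distinct, so the mean of $|\eta|^2$ over all $\psi$ is $q$. Choose $\psi$ with $|\eta|^2\le q$. We have $\eta\ne0$, because $\eta\equiv q\pmod{1-\zeta_\ell}$. The eigenvalue thus lies strictly between $q-1$ and $q$, and is not an integer.

**Case 3: type (III) or (IV), of order other than 8.** Here $y$ has order $\ell$, and $c=[x,y]$ is central of order $\ell$. If $\ell=2$, then $c=x^{2^s}$ with $s\ge2$. The subgroup $H=\langle y,c\rangle\cong C_\ell^2$ is normal, and $x^2\notin H$.

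Apply Lemma 3 with $K=\langle y\rangle$, and put $b=xv$. Then $b^2=0$ and $b^*b=v^*v$. The elements $b$ and $b^*$ are supported on different cosets of $H$, so $b+b^*$ and $b-b^*$ are signed and oriented Cayley graphs, respectively. We have
$$(b\pm b^*)^2=\pm(bb^*+b^*b),$$
and the two summands annihilate each other. So the nonzero eigenvalues of $b\pm b^*$ have square $\pm\ell^2|\ell^*|$.

For odd $\ell$, one of these two graphs has spectrum in $\mathbb Z\sqrt\Delta$ with $\Delta=-\ell^*$. Take a prime $p$ with $p\equiv1\pmod{|G|}$ and $p\equiv3\pmod4$. Then $g^p=g$ for all $g$, while $\left(\frac\Delta p\right)=-1$. So (P) fails.

For $\ell=2$, we have $v=(1+y)(1-c)$, and $a=b+b^*$ has integer eigenvalues. But $a(x)=1$ and $a(x^{1+2^s})=a(xc)=-1$, so (P) fails with $\Delta=1$. ∎

### Proof of B(ii)

**Step 1: a building block.** A minimal non-abelian subgroup of $G$ is solvable, so it has an abelian normal subgroup $H$ of prime index. Thus some $g\in G$ normalizes $H$ without centralizing it. Choose $h\in H$ and a character $\psi$ of $H$ of prime-power order with $\psi(ghg^{-1})\ne\psi(h)$.

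The kernel of the character $\psi\times\psi$ of $H^2$ contains $(h,h^{-1})$, but not its conjugate by $(g,1)$. Let $v\in\mathbb Z[G^2]$ be the element given by Lemma 3 for this character, and put
$$u=v\otimes v\otimes1\in\mathbb Z[G^5],\qquad x=(g,1,1,1,1).$$
Then $u^*=u$ and $uxu=0$. The eigenvalues of $u$ lie in $\{0,\pm c\}$ for some positive integer $c$.

Let $k=\lfloor m/5\rfloor$, and view $G^m$ as $k$ blocks $G^5$ followed by $m-5k$ further coordinates. Put $U=u^{\otimes k}\otimes1$ and $C=c^k$. Then $U$ is nonzero, has coefficients in $\{0,\pm1\}$, and satisfies $U^*=U$ and $U^3=C^2U$.

**Step 2: random translates.** Let $Z$ be the adjacency matrix of $r=4m|G|$ disjoint copies of $Y$, and put $N=rn$. Choose $g_1,\dots,g_N\in G^m$ independently and uniformly, and define
$$a=\sum_{i\ne j}Z_{ij}\,g_iUg_j^{-1}.$$
We claim that the following hold simultaneously with positive probability.

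1. $Ug_i^{-1}g_jU=0$ for all $i\ne j$.
2. The elements $g_iUg_j^{-1}$, for ordered pairs $i\ne j$, have pairwise disjoint supports.
3. The supports of those with $Z_{ij}\ne0$ together generate $G^m$.

Put $\delta=|G|^{-5}$. Property 1 holds for a given pair as soon as some block of $g_i^{-1}g_j$ equals $x$. So it fails for that pair with probability at most $(1-\delta)^k$.

For property 2, consider the fifth coordinate of a block. In that coordinate, every element in the support of $g_iUg_j^{-1}$ agrees with $g_ig_j^{-1}$. Since $G$ is non-abelian, there is $t\in G$ with $t^2\ne1$. Given $(i,j)\ne(i',j')$, assign $t$ to the index $i$ if $i\ne i'$, and to $j$ otherwise. Assign $1$ to the other indices involved. This assignment makes $g_ig_j^{-1}$ and $g_{i'}g_{j'}^{-1}$ differ in that coordinate. It occurs independently in each block with probability at least $\delta$. So the two supports meet with probability at most $(1-\delta)^k$.

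Properties 1 and 2 therefore fail with total probability at most
$$2(4m|G|n)^4e^{-\delta\lfloor m/5\rfloor}.$$
If $\gamma$ is large enough in terms of $|G|$, this is less than $1/2$ for all $n\ge2$ and $m\ge\gamma\log n$.

For property 3, fix $s$ in the support of $U$, and fix one edge $ij$ in each copy of $Y$. The resulting $r$ elements $g_isg_j^{-1}$ are independent and uniform. A uniform element enlarges a given proper subgroup with probability at least $1/2$, and at most $m\log_2|G|$ enlargements are possible. The expected number of draws needed to generate $G^m$ is thus at most $2m\log_2|G|\le r/2$. By Markov's inequality, property 3 fails with probability at most $1/2$. This proves the claim.

**Step 3: the spectrum.** Fix a choice satisfying properties 1–3. By property 2, $a$ has coefficients in $\{0,\pm1\}$. Also $a(1)=0$: if $1$ lay in the support of $g_iUg_j^{-1}$, it would also lie in the support of the adjoint $g_jUg_i^{-1}$. We have $a^*=\pm a$ according as $Z^T=\pm Z$, and property 3 gives connectivity.

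For $e\ge1$, property 1 gives
$$a^e=\sum_{i,j}(Z^e)_{ij}\,g_iU^eg_j^{-1}.$$
For $i\ne j$,
$$\operatorname{tr}(g_iU^eg_j^{-1})=C^{-2}\operatorname{tr}(U^e\cdot Ug_j^{-1}g_iU)=0.$$
Hence $\operatorname{tr}a^e=\operatorname{tr}Z^e\,\operatorname{tr}U^e$ for all $e\ge1$. So $a$ and $Z\otimes U$ have the same nonzero eigenvalues. Since $U$ has a nonzero eigenvalue, and each such eigenvalue is $\pm C$, the result follows. ∎

## 5. Proof of Theorem C

### 5.1. Restrictions for all Cayley graphs

This step follows [GZ, Lemma 10.1] and [CPRS, Corollary 2.3]. The trivial representation sends $a$ to $0$, so the sign in the definition of $S=S(a)$ is always $+$. Thus $S=G\cap\exp(\mathbb Ra)$ is a subgroup.

Suppose $|S|>1$. Then $a\neq0$, and $\exp(ta)=1$ for some $t\ne0$. All eigenvalues are therefore rational multiples of one nonzero eigenvalue $\theta$. Since $\operatorname{tr}a^2$ is a negative integer, $\theta^2$ is a negative rational. Hence $\operatorname{spec}a\subset\mathbb Z\sqrt\Delta$ for a unique $\Delta<0$.

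The group $\exp(\mathbb Ra)$ is a circle, so $S$ is cyclic. A generator of $S$ is a real polynomial in $a$. Both the generator and $a$ are rational matrices, so the polynomial can be chosen rational. The eigenvalues of the generator, which include $\zeta_{|S|}$, thus lie in $\mathbb Q(\sqrt\Delta)$. This leaves only the types listed in (ii).

### 5.2. Restrictions for normal Cayley graphs

It suffices to prove that if $a$ is central and $|S|$ is even, then $\Delta\in\{-1,-2\}$.

Suppose otherwise. Then $\sqrt\Delta$ lies in no field $\mathbb Q(\zeta_{2^k})$. So some automorphism $\sigma$ of $\overline{\mathbb Q}$ fixes all roots of unity of $2$-power order and negates $\sqrt\Delta$.

Let $z=\exp(ta)$ be the involution in $S$. It is central in $G$. Let $\Omega$ be the set of irreducible characters $\chi$ of $G$ with $\chi(z)=-\chi(1)$.

For $\chi\in\Omega$, the element $a$ acts as the scalar $\theta_\chi=\chi(a)/\chi(1)$, and $e^{t\theta_\chi}=-1$. In particular, $\theta_\chi\ne0$. Partition $\Omega$ into $\Omega^+$ and $\Omega^-$ according to the sign of $\operatorname{Im}\theta_\chi$. Since
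$$\theta_{\sigma\chi}=\sigma\theta_\chi=-\theta_\chi,$$
the automorphism $\sigma$ maps $\Omega^+$ bijectively onto $\Omega^-$.

Let $P$ be a Sylow $2$-subgroup of $G$; it contains $z$. Among the irreducible characters $\varphi$ of $P$ with $\varphi(z)=-\varphi(1)$, choose one of least degree. The irreducible degrees of $P$ are powers of $2$, so restriction to $P$ shows that $\varphi(1)$ divides $\chi(1)$ for every $\chi\in\Omega$.

The induced character $\varphi^G$ is fixed by $\sigma$, and all its constituents lie in $\Omega$. Therefore
$$[G:P]\,\varphi(1)=\varphi^G(1)=2\sum_{\chi\in\Omega^+}\langle\varphi^G,\chi\rangle\,\chi(1).$$
The right side is divisible by $2\varphi(1)$. This is impossible, because $[G:P]$ is odd.

### 5.3. Classes of size at most four

The four types in (i) are realized by known oriented circulants (see [GZ, JLW]), as a direct computation of eigenvalues confirms:

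| Group | Out-neighbours of $0$ | Type |
|---|---|---|
| $\mathbb Z_4$ | $\{1\}$ | $(-1,2)$ |
| $\mathbb Z_8$ | $\{1,3\}$ | $(-2,2)$ |
| $\mathbb Z_8$ | $\{1,2,5\}$ | $(-1,4)$ |
| $\mathbb Z_3$ | $\{1\}$ | $(-3,3)$ |

For any $\Delta<0$, take the group of signed monomials in the Clifford algebra on $e_1,\dots,e_{|\Delta|}$. It has a central involution $z$, with $e_i^2=z$ and $e_ie_j=ze_je_i$ for $i\ne j$. In its group algebra, put
$$a=\sum_i(e_i-e_i^{-1})=(1-z)\sum_ie_i.$$
Where $z$ acts as $1$, we have $a=0$. Where $z$ acts as $-1$, we have $a^2=4\Delta$. Thus $\exp\bigl(\pi a/(2\sqrt{|\Delta|})\bigr)=z$. Since $a$ maps to zero in the group algebra of $G/\langle z\rangle$, we get $S=\langle z\rangle$. The type is $(\Delta,2)$.

### 5.4. A class of size six

Let $G=Q_8\times C_3^3$. Write $\mathbf i,\mathbf j,\mathbf k$ for the usual elements of $Q_8$, and $z$ for its central involution. Let $x,y,w$ generate $C_3^3$. With $[g]=g-g^{-1}$, define
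$$\begin{aligned}
a={}&(1+z)(1+\mathbf i)\bigl([x]-[xw]\bigr)+(1+z)(1-\mathbf i)\bigl([y]-[yw]\bigr)\\
&+(1-z)[w]+(1-z)(\mathbf i+\mathbf j+\mathbf k)(1+w+w^2).
\end{aligned}$$
Each of the four summands has coefficients in $\{0,\pm1\}$ and is negated by $*$. Their supports are disjoint, of sizes $16,16,4,18$. Together they contain $x,y,w,\mathbf i,\mathbf j$. So $a$ is a connected oriented Cayley graph on $216$ vertices.

In an irreducible representation, $x,y,w$ act as scalars $\omega^r,\omega^s,\omega^e$, where $\omega=\exp(2\pi i/3)$. Let $\langle r\rangle\in\{0,\pm1\}$ denote the residue of $r$ modulo $3$, so that $\omega^r-\omega^{-r}=\langle r\rangle\sqrt{-3}$. If $z$ acts as $1$, then $\mathbf i$ acts as $\pm1$. If $z$ acts as $-1$, then $(\mathbf i+\mathbf j+\mathbf k)^2$ acts as $-3$.

The eigenvalues of $a$ are therefore $2n\sqrt{-3}$, with $n$ as follows:

| Representation | $n$ |
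|---|---|
| $z=1,\ \mathbf i=1$ | $2(\langle r\rangle-\langle r+e\rangle)$ |
| $z=1,\ \mathbf i=-1$ | $2(\langle s\rangle-\langle s+e\rangle)$ |
| $z=-1,\ e\not\equiv0 \pmod 3$ | $\langle e\rangle$ |
| $z=-1,\ e\equiv0 \pmod 3$ | $\pm3$ |

In every row, $n\equiv e\pmod3$ and $z$ acts as $(-1)^n$. For $\tau=\pi/(6\sqrt3)$,
$$\exp(2n\tau\sqrt{-3})=\exp(\pi in/3)=(-1)^n\omega^{-n}.$$
Hence $\exp(\tau a)=zw^{-1}$ in every irreducible representation, and so in $\mathbb CG$. This element has order $6$. By §5.1, the type is $(-3,6)$. This completes the proof of Theorem C. ∎

## References

- [BL] A. Behajaina, F. Legrand, *On integral mixed Cayley graphs over non-abelian finite groups admitting an abelian subgroup of index 2*, arXiv:2203.08793.
- [BM] W. G. Bridges, R. A. Mena, *Rational G-matrices with rational eigenvalues*, J. Combin. Theory Ser. A 32 (1982).
- [BZ] E. Bombieri, U. Zannier, *A note on heights in certain infinite extensions of ℚ*, Rend. Lincei Mat. Appl. 12 (2001).
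- [CC] D. V. Chudnovsky, G. V. Chudnovsky, *Applications of Padé approximations to the Grothendieck conjecture on linear differential equations*, Lecture Notes in Math. 1135 (1985).
- [CPRS] A. Chan, V. R. T. Pantangi, A. S. Razafimahatratra, P. Sin, *Perfect and multiple state transfer in oriented Cayley graphs*, arXiv:2510.09873.
- [FP] F. Fürnsinn, L. Pannier, *An effective version of Kronecker's theorem on the splitting of polynomials and the p-curvature conjecture for order one differential equations*, arXiv:2510.00892.
- [GLMR] W. Guo, D. V. Lytkina, V. D. Mazurov, D. O. Revin, *Integral Cayley graphs*, Algebra and Logic 58 (2019), 297–305.
- [GZ] C. Godsil, X. Zhang, *Oriented or signed Cayley graphs with all eigenvalues integer multiples of √Δ*, arXiv:2405.14140.
- [JLW] M. Jiang, X. Liu, J. Wang, *Perfect state transfer in oriented abelian Cayley graphs*, arXiv:2612.14991.
- [LHH] L. Lu, Q. Huang, X. Huang, *Integral Cayley graphs over dihedral groups*, arXiv:1606.02184.
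- [MM] G. A. Miller, H. C. Moreno, *Non-abelian groups in which every subgroup is abelian*, Trans. Amer. Math. Soc. 4 (1903).
- [Po] S. Poddar, *Algebraic degree of Cayley colour graphs*, arXiv:2602.08634.
- [Re] L. Rédei, *Das „schiefe Produkt" in der Gruppentheorie*, Comment. Math. Helv. 20 (1947).
- [RS] J. B. Rosser, L. Schoenfeld, *Approximate formulas for some functions of prime numbers*, Illinois J. Math. 6 (1962).
- [So] X. Song, *Perfect state transfer on mixed graphs: complete classes and transfer times*, arXiv:2610.08333.
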